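\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\AB}{\mathcal{A}\ast_{\mathcal{D}}\mathcal{B}}
\newcommand{\Mat}[1]{\mathcal{M}_{#1}(\mathbb{C})}

\begin{document}

\title{Full Amalgamated Free Products of MF Algebras:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
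\maketitle

\begin{abstract}
Li and Shen proved that a unital full free product of two MF algebras,
amalgamated over a finite-dimensional C*-algebra, is MF exactly when the
factors have MF embeddings that agree on the common subalgebra. We give a
short proof from first principles. It rests on the Hahn--Banach theorem and
on the fact that an ultraproduct of matrix algebras contains every
finite-rank operator on the ultraproduct Hilbert space. The same
construction gives their theorem on residually finite-dimensional algebras,
and Shulman's extension of the MF theorem to an arbitrary common
subalgebra. Neither Voiculescu's theorem nor a lifting characterization is
used.
\end{abstract}

\section{Introduction}

Following Blackadar and Kirchberg \cite{BK}, a separable C*-algebra is
called MF when it is isomorphic to a subalgebra of
$\prod_n\Mat{k_n}/\sum_n\Mat{k_n}$ for some positive integers $k_n$. The
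best-known example is $C_r^*(F_2)$. Haagerup and Thorbj{\o}rnsen \cite{HT}
proved that it is MF, and concluded that its Ext semigroup is not a group.

More elementary examples are the separable residually finite-dimensional
(RFD) algebras. Choi \cite{Ch} proved that $C^*(F_2)$ is RFD, and Exel and
Loring \cite{EL} proved that unital full free products preserve the RFD
property. Hadwin, Li and Shen \cite{HLS} did the same for the MF property.
Both properties can be lost under amalgamation, already over
$\mathbb{C}\oplus\mathbb{C}$ \cite[Example 2.1]{LS}.

Li and Shen \cite{LS} determined when these properties survive amalgamation
over a finite-dimensional algebra and, in the MF case, over an AF algebra.
Their argument passes from RFD algebras to MF algebras, using two versions
of Voiculescu's theorem and quasidiagonal compressions. Enders and Shulman
\cite{ES} later reproved the RFD theorem by lifting methods, and Shulman
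\cite{S2} proved the MF theorem for every separable common subalgebra.

In this paper we derive all of these results from one elementary
construction. The statements are known, and our contribution is the proof.
Throughout, $\cA\supseteq\cD\subseteq\cB$ are unital inclusions of
separable unital C*-algebras. Unital embeddings $q_1,q_2$ of $\cA,\cB$ into
a C*-algebra $\cR$ are called \emph{compatible} if they agree on $\cD$,
that is, if they make a commutative square
\[
\begin{array}{ccl}
\cD & \hookrightarrow & \cA\\
\downarrow & & \downarrow{\scriptstyle q_1}\\
\cB & \overset{q_2}{\hookrightarrow} & \cR .
\end{array}
\]
The first two results are Theorems 4.1 and 5.1 of \cite{LS}. The second is
the main theorem of that paper.\medskip

\textbf{Theorem \ref{thm:RFD}} For finite-dimensional $\cD$, the algebra
$\AB$ is RFD if and only if $\cA$ and $\cB$ have compatible embeddings into
$\prod_n\Mat{k_n}$ for some sequence $\{k_n\}$.\medskip

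\textbf{Theorem \ref{thm:MF}} For finite-dimensional $\cD$, the algebra
$\AB$ is MF if and only if $\cA$ and $\cB$ have compatible embeddings into
$\prod_n\Mat{k_n}/\sum_n\Mat{k_n}$ for some sequence $\{k_n\}$.\medskip

Replacing a sequence of projections by suitable convex combinations gives
Shulman's Theorem B in \cite{S2}, which includes the AF case of
\cite{LS}.\medskip

\textbf{Theorem \ref{thm:general}} The equivalence in Theorem \ref{thm:MF}
holds for every separable $\cD$.\medskip

The idea is the following. Take a faithful representation of $\AB$. By the
Hahn--Banach theorem, its restrictions to $\cA$ and to $\cB$ occur on two
orthogonal subspaces of an ultraproduct of finite-dimensional Hilbert
spaces. The reflection that exchanges these subspaces commutes with $\cD$.
After we conjugate $\cB$ by it, the given representation reappears on the
first subspace. The reflection need not belong to the ultraproduct of the
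matrix algebras. However, it is a strong limit of finite-rank perturbations
of the identity, and these do belong to it.

The closest earlier proof, and the simplest one known to us, is Shulman's
\cite{S2}. We take two ideas from it: to use a flip that commutes with the
common subalgebra, and to cut it down by a quasicentral approximate unit.
Her proof carries them out in three stages.
\begin{enumerate}
\item The MF property is converted into a lifting problem for asymptotic
homomorphisms. This uses a characterization from \cite{S1}, which rests in
turn on Hadwin's lifting theorem for RFD algebras \cite{Ha}.
\item The problem is solved for doubles $\cE\ast_{\cD}\cE$, using a unitary
dilation, Pedersen's commutator inequality and contractive sections of
quotient maps.
\item The general case follows from a theorem that embeds $\AB$ into such a
double (\cite{ES}; see also \cite[Proposition 2.2]{ADRL}).
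\end{enumerate}
None of the tools in this list is used or reproved here. Our unitaries lie
in the ultraproduct from the start, so there is no lifting problem, and
unequal factors are treated directly. Among the other ingredients, the
approximation of states by finite-dimensional ones was applied to free
products in \cite{EL}. The closing step, which bounds norms from above by
universality and from below by strong convergence, is as in \cite{LS}.

The paper is arranged as follows. Section 2 fixes notation. Section 3
proves what we need about ultraproducts. Section 4 constructs the
reflection and applies it to RFD algebras. Section 5 applies it to MF
algebras, first for finite-dimensional $\cD$ and then in general. That
section does not depend on Theorem \ref{thm:RFD}.

\section{Definitions and Preliminaries}

\subsection{Noncommutative Polynomials}

A \emph{polynomial} is a complex noncommutative polynomial in finitely many
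of a countable set of self-adjoint indeterminates. Its constant term is
evaluated as a multiple of the identity $I$. We list the polynomials with
coefficients in $\mathbb{Q}+i\mathbb{Q}$ as $P_1,P_2,\ldots$.

We write $[s,t]=st-ts$, and SOT stands for the strong operator topology.
Multiplication is jointly SOT-continuous on bounded sets. If $s_k\to s$ in
SOT, then $\|s\|\le\liminf_k\|s_k\|$.

\subsection{RFD Algebras and MF Algebras}

For a sequence $\{k_n\}$ of positive integers, put
\[
\cP=\prod_n\Mat{k_n},\qquad \cQ=\cP\Big/\sum_n\Mat{k_n}.
\]
Here $\prod$ denotes the bounded sequences and $\sum$ those tending to zero
in norm. The quotient norm is $\|[(z_n)]\|=\limsup_n\|z_n\|$.

\begin{definition}
A separable C*-algebra is \emph{RFD} if its finite-dimensional
representations separate its points. It is \emph{MF} if it embeds into
$\cQ$ for some $\{k_n\}$.
\end{definition}

\begin{remark}\label{rem:unital}
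A separable unital RFD algebra embeds unitally into some $\cP$, because
countably many unital finite-dimensional representations suffice to compute
the norms of a dense sequence. A unital MF algebra embeds unitally into some
$\cQ$. To see this, represent the image of $I$ by a sequence of projections,
compress by them, and discard the zero coordinates.
\end{remark}

\subsection{Full Amalgamated Free Products}

\begin{definition}
The \emph{unital full amalgamated free product} $\AB$ is the C*-algebra
generated by unital copies of $\cA$ and $\cB$, identified along $\cD$, with
the following universal property. Any two unital $*$-homomorphisms from
$\cA$ and $\cB$ into a C*-algebra that agree on $\cD$ have a common
extension to a $*$-homomorphism on $\AB$.
\end{definition}

We fix sequences $x=(x_1,x_2,\ldots)$ and $y=(y_1,y_2,\ldots)$ of
self-adjoint generators of $\cA$ and $\cB$. The expression $P(x,y)$ is
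always evaluated in $\AB$. Such elements are dense, so $\AB$ is separable.
We also fix a faithful unital representation
\[
\varphi:\AB\to B(\cH)
\]
on a separable Hilbert space. Maps are applied to sequences term by term.

\section{Basic Properties of Matrix Ultraproducts}

Let $\{\cH_\lambda\}_{\lambda\in\Lambda}$ be nonzero finite-dimensional
Hilbert spaces and let $\omega$ be an ultrafilter on $\Lambda$. Consider the
bounded families of vectors $\xi_\lambda\in\cH_\lambda$, and the bounded
families of operators $z_\lambda\in B(\cH_\lambda)$. In each case, divide by
the families whose norms tend to zero along $\omega$. The quotients are a
Hilbert space $\cH_\omega$ and a C*-algebra $\cM_\omega$, with
\[
\langle[(\xi_\lambda)],[(\eta_\lambda)]\rangle
=\lim_\omega\langle\xi_\lambda,\eta_\lambda\rangle,\qquad
\|[(z_\lambda)]\|=\lim_\omega\|z_\lambda\|.
\]
See \cite{He} for background. The first three lemmas are standard, and we
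prove them so that the whole argument is in view.

\begin{lemma}\label{lem:rank}
The coordinatewise action identifies $\cM_\omega$ with a unital
C*-subalgebra of $B(\cH_\omega)$ that contains all finite-rank operators.
\end{lemma}

\begin{proof}
The action is a unital $*$-representation. It is isometric, as one sees by
choosing unit vectors with $\|z_\lambda\xi_\lambda\|=\|z_\lambda\|$. For
$\xi=[(\xi_\lambda)]$ and $\eta=[(\eta_\lambda)]$, the operator
$\langle\,\cdot\,,\eta\rangle\xi$ is represented by the family
$(\langle\,\cdot\,,\eta_\lambda\rangle\xi_\lambda)$.
\end{proof}

\begin{lemma}\label{lem:criterion}
Let $\cC$ be a unital C*-algebra generated by a sequence $c$ of self-adjoint
elements. Suppose $c^{(1)},c^{(2)},\ldots$ are sequences of self-adjoint
elements of $\cM_\omega$ such that $\|P(c^{(k)})\|\to\|P(c)\|$ for every
polynomial $P$. Then $\cC$ is MF.
\end{lemma}

\begin{proof}
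Represent the terms of each $c^{(k)}$ by self-adjoint families. Given $r$,
choose first a large $k$ and then a suitable coordinate $\lambda$. This
gives a sequence $Z^{(r)}$ of self-adjoint matrices of one size $m_r$ with
\[
\bigl|\,\|P_s(Z^{(r)})\|-\|P_s(c)\|\,\bigr|<1/r\qquad(1\le s\le r).
\]
Thus $P_s(c)\mapsto[(P_s(Z^{(r)}))_r]$ is a well-defined isometric
$*$-homomorphism on a dense $(\mathbb{Q}+i\mathbb{Q})$-subalgebra of $\cC$.
It extends by continuity to an embedding of $\cC$ into
$\prod_r\Mat{m_r}/\sum_r\Mat{m_r}$.
\end{proof}

A \emph{block representation of level $m$} of $\cP$ is a finite direct sum
of coordinate representations $z\mapsto z_n$ with $n\ge m$, repetitions
being allowed. The next lemma is the usual density of convex combinations
of vector states (compare \cite[3.4.1]{Di}).

\begin{lemma}\label{lem:states}
Let $f$ be a state on $\cP$ that vanishes on the first $m-1$ summands. Then
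$f$ is a weak* limit of vector states of block representations of level
$m$.
\end{lemma}

\begin{proof}
These vector states form a convex set $S$, since we can take direct sums.
If $f$ is not in its closure, the Hahn--Banach theorem gives $z=z^*\in\cP$
and $t\in\mathbb{R}$ with $g(z)\le t<f(z)$ for all $g\in S$. Hence
$z_n\le tI$ for all $n\ge m$. Replacing the earlier coordinates of $z$ by
$tI$ does not change $f(z)$. So $f(z)\le t$, a contradiction.
\end{proof}

We can now place $\varphi|_{\cA}$ and $\varphi|_{\cB}$ side by side in an
ultraproduct.

\begin{lemma}\label{lem:VW}
Let $\cR$ be $\cP$ or $\cQ$, and let $q_1:\cA\to\cR$ and $q_2:\cB\to\cR$ be
unital embeddings. There are an ultraproduct $\cM_\omega$, a unital
$*$-homomorphism $\rho:\cR\to\cM_\omega$, and isometries
$V,W:\cH\to\cH_\omega$ with $V^*W=0$, such that
\begin{equation}\label{eq:VW}
\rho(q_1(a))V=V\varphi(a),\qquad \rho(q_2(b))W=W\varphi(b)
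\qquad(a\in\cA,\ b\in\cB).
\end{equation}
Moreover, $\rho$ is induced by block representations
$\rho_\lambda:\cP\to B(\cH_\lambda)$.
\end{lemma}

\begin{proof}
Decompose the two restrictions of $\varphi$ into cyclic representations:
\[
\cH=\bigoplus_{j\in J_1}\overline{\varphi(\cA)\eta_j}
=\bigoplus_{j\in J_2}\overline{\varphi(\cB)\eta_j}.
\]
Here the $\eta_j$ are unit vectors, and $J_1,J_2$ are disjoint sets of
positive integers with $1\in J_1$. For $j\in J_1$, extend the state
$q_1(a)\mapsto\langle\varphi(a)\eta_j,\eta_j\rangle$ of $q_1(\cA)$ to a
state $f_j$ of $\cR$. For $j\in J_2$, do the same with $q_2(\cB)$. We also
regard each $f_j$ as a state of $\cP$.

Let $\Lambda$ be the set of nonempty finite subsets of $\cP$, directed by
inclusion, and let $\omega$ be an ultrafilter containing all its tails. For
$\lambda\in\Lambda$ and $j\in J_1\cup J_2$ with $j\le|\lambda|$, Lemma
\ref{lem:states} gives a block representation $\rho_{\lambda,j}$ and a unit
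vector $\xi_{\lambda,j}$ such that
\[
|\langle\rho_{\lambda,j}(z)\xi_{\lambda,j},\xi_{\lambda,j}\rangle-f_j(z)|
<1/|\lambda|\qquad(z\in\lambda).
\]
We take level $1$ if $\cR=\cP$, and level $|\lambda|$ if $\cR=\cQ$. Let
$\rho_\lambda=\bigoplus_{j\le|\lambda|}\rho_{\lambda,j}$, and call its space
$\cH_\lambda$. View $\xi_{\lambda,j}$ as a vector in the $j$-th summand, and
put $\xi_{\lambda,j}=0$ for $j>|\lambda|$.

Define $\rho(z)=[(\rho_\lambda(z))]$. If $\cR=\cQ$, then
$\|\rho_\lambda(z)\|\le\sup_{n\ge|\lambda|}\|z_n\|$, so $\rho$ passes to
$\cQ$. In either case the vectors $\xi_j=[(\xi_{\lambda,j})]$ satisfy
\begin{equation}\label{eq:gram}
\langle\rho(z)\xi_i,\xi_j\rangle=\delta_{ij}f_j(z)\qquad(z\in\cR).
\end{equation}
Consequently the assignments
\[
V\varphi(a)\eta_j=\rho(q_1(a))\xi_j\quad(j\in J_1),\qquad
W\varphi(b)\eta_j=\rho(q_2(b))\xi_j\quad(j\in J_2)
\]
preserve inner products. They therefore extend to isometries on $\cH$,
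which satisfy (\ref{eq:VW}). Since $J_1$ and $J_2$ are disjoint,
(\ref{eq:gram}) also shows that their ranges are orthogonal.
\end{proof}

\section{Full Amalgamated Free Products of RFD Algebras}

The following proposition is the common step in all three theorems.

\begin{proposition}\label{prop:key}
Let $q_1,q_2$ be compatible embeddings of $\cA,\cB$ into $\cP$ or into
$\cQ$. Take $\rho$ from Lemma \ref{lem:VW}, and put $\alpha=\rho\circ q_1$
and $\beta=\rho\circ q_2$. Let $e_k\in B(\cH)$ be finite-rank positive
contractions with $e_k\to I$ in SOT. Then there are positive contractions
$h_k\in\cM_\omega$ such that, with $U_k=\exp(i\pi h_k)$,
\begin{enumerate}
\item[(i)] $\|[h_k,\alpha(d)]\|\le\|[e_k,\varphi(d)]\|$ for every
$d\in\cD$;
\item[(ii)] $\liminf_k\|P(\alpha(x),U_k\beta(y)U_k^*)\|\ge\|P(x,y)\|$ for
every polynomial $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $V,W$ from Lemma \ref{lem:VW}, put
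\[
T=\frac{V-W}{\sqrt2},\qquad h_k=Te_kT^*.
\]
As $V^*W=0$, the operator $T$ is an isometry. So $h_k$ is a positive
contraction of finite rank, and it lies in $\cM_\omega$ by Lemma
\ref{lem:rank}.

For $d\in\cD$ we have $\alpha(d)=\beta(d)$, so (\ref{eq:VW}) gives
$\alpha(d)T=T\varphi(d)$. Applying this to $d^*$ and taking adjoints gives
$T^*\alpha(d)=\varphi(d)T^*$. Hence
$[h_k,\alpha(d)]=T[e_k,\varphi(d)]T^*$, which proves (i).

The contractions $h_k$ converge in SOT to the projection $TT^*$. By the
exponential series, both $U_k$ and $U_k^*$ converge in SOT to the reflection
\[
U=I-2TT^*=I-(V-W)(V-W)^*.
\]
It satisfies $UV=W$ and $UW=V$. Therefore
\[
U\beta(b)UV=U\beta(b)W=UW\varphi(b)=V\varphi(b)\qquad(b\in\cB).
\]
Since also $\alpha(a)V=V\varphi(a)$ for $a\in\cA$, we obtain
\[
P(\alpha(x),U\beta(y)U)\,V=V\varphi(P(x,y)).
\]
As $\varphi$ is faithful, $P(\alpha(x),U\beta(y)U)$ has norm at least
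$\|P(x,y)\|$. This operator is the SOT limit of
$P(\alpha(x),U_k\beta(y)U_k^*)$, and (ii) follows.
\end{proof}

For finite-dimensional $\cD$ the commutators in (i) can be made to vanish.

\begin{lemma}\label{lem:proj}
If $\cD$ is finite-dimensional, there are finite-rank projections
$e_k\in B(\cH)$ that commute with $\varphi(\cD)$ and converge to $I$ in SOT.
\end{lemma}

\begin{proof}
Take a dense sequence $\zeta_1,\zeta_2,\ldots$ in $\cH$. Let $e_k$ be the
projection onto the finite-dimensional reducing subspace
$\varphi(\cD)\zeta_1+\cdots+\varphi(\cD)\zeta_k$.
\end{proof}

\begin{theorem}[Li--Shen]\label{thm:RFD}
Let $\cA\supseteq\cD\subseteq\cB$ be unital inclusions of separable
C*-algebras, with $\cD$ finite-dimensional. Then $\AB$ is RFD if and only if
$\cA$ and $\cB$ have compatible embeddings into $\prod_n\Mat{k_n}$ for some
sequence $\{k_n\}$.
\end{theorem}

\begin{proof}
For necessity, restrict the unital embedding of Remark \ref{rem:unital}.
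For sufficiency, apply Proposition \ref{prop:key} with the projections of
Lemma \ref{lem:proj}, so that $h_k$ commutes with $\alpha(\cD)$. The maps
$\alpha$ and $\beta$ are induced by the finite-dimensional representations
$\alpha_\lambda=\rho_\lambda\circ q_1$ and
$\beta_\lambda=\rho_\lambda\circ q_2$, which agree on $\cD$.

Let $G$ be a finite group of unitaries spanning $\cD$, for instance the
product of the groups of signed permutation matrices in its summands.
Represent $h_k$ by a bounded self-adjoint family $(s_{k,\lambda})$, and put
\[
h_{k,\lambda}=\frac1{|G|}\sum_{g\in G}
\alpha_\lambda(g)s_{k,\lambda}\alpha_\lambda(g)^*,\qquad
U_{k,\lambda}=\exp(i\pi h_{k,\lambda}).
\]
These families represent $h_k$ and $U_k$, and $U_{k,\lambda}$ commutes with
$\alpha_\lambda(\cD)$. Thus $\alpha_\lambda$ and
$U_{k,\lambda}\beta_\lambda(\cdot)U_{k,\lambda}^*$ extend to a
finite-dimensional representation $\Phi_{k,\lambda}$ of $\AB$. By
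Proposition \ref{prop:key}(ii),
\[
\sup_{k,\lambda}\|\Phi_{k,\lambda}(P(x,y))\|
\ge\sup_k\|P(\alpha(x),U_k\beta(y)U_k^*)\|\ge\|P(x,y)\|.
\]
So $\bigoplus_{k,\lambda}\Phi_{k,\lambda}$ is isometric on a dense
subalgebra, and hence faithful.
\end{proof}

\section{Full Amalgamated Free Products of MF Algebras}

\subsection{$\cD$ Is Finite-dimensional}

We now prove the main theorem of \cite{LS}.

\begin{theorem}[Li--Shen]\label{thm:MF}
Let $\cA\supseteq\cD\subseteq\cB$ be unital inclusions of separable
C*-algebras, with $\cD$ finite-dimensional. Then $\AB$ is MF if and only if
$\cA$ and $\cB$ have compatible embeddings into
$\prod_n\Mat{k_n}/\sum_n\Mat{k_n}$ for some sequence $\{k_n\}$.
\end{theorem}

\begin{proof}
For necessity, restrict the unital embedding of Remark \ref{rem:unital}.
For sufficiency, apply Proposition \ref{prop:key} with the projections of
Lemma \ref{lem:proj}. By (i), the maps $\alpha$ and $U_k\beta(\cdot)U_k^*$
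agree on $\cD$, so they extend to a $*$-homomorphism $\AB\to\cM_\omega$.
Hence
\[
\|P(\alpha(x),U_k\beta(y)U_k^*)\|\le\|P(x,y)\|
\]
for all $k$ and $P$. By (ii), the left side converges to the right side as
$k\to\infty$. Lemma \ref{lem:criterion} shows that $\AB$ is MF.
\end{proof}

\subsection{$\cD$ Is Arbitrary}

In general we replace Lemma \ref{lem:proj} by the simplest case of the
existence of quasicentral approximate units \cite{AP,Ar}. We recall the
usual convexity proof.

\begin{lemma}\label{lem:qau}
There are finite-rank positive contractions $e_k\in B(\cH)$ such that
$e_k\to I$ in SOT and $\|[e_k,\varphi(d)]\|\to0$ for every $d\in\cD$.
\end{lemma}

\begin{proof}
Let $p_n$ be finite-rank projections increasing to $I$, and let
$d_1,d_2,\ldots$ be dense in $\cD$. Fix $k$. The tuples
$([p_n,\varphi(d_j)])_{j\le k}$ of compact operators are bounded and tend to
zero in SOT as $n\to\infty$. Every bounded functional on the compact
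operators is given by a trace-class operator, so the tuples tend to zero
weakly. By the Hahn--Banach theorem, some finite convex combination $e_k$
of $p_k,p_{k+1},\ldots$ satisfies $\|[e_k,\varphi(d_j)]\|<1/k$ for $j\le k$.
Finally, $e_kp_k=p_k$, so $e_k\to I$ in SOT.
\end{proof}

\begin{theorem}[Shulman; Li--Shen for AF $\cD$]\label{thm:general}
Let $\cA\supseteq\cD\subseteq\cB$ be unital inclusions of separable
C*-algebras. Then $\AB$ is MF if and only if $\cA$ and $\cB$ have compatible
embeddings into $\prod_n\Mat{k_n}/\sum_n\Mat{k_n}$ for some sequence
$\{k_n\}$.
\end{theorem}

\begin{proof}
Necessity is as before. For sufficiency, apply Proposition \ref{prop:key}
with the contractions of Lemma \ref{lem:qau}. For $d\in\cD$ we have
$\|[h_k^n,\alpha(d)]\|\le n\|[h_k,\alpha(d)]\|$, so (i) and the exponential
series give $\|[U_k,\alpha(d)]\|\to0$. Thus the $*$-homomorphisms
\[
a\mapsto[(\alpha(a))_k],\qquad b\mapsto[(U_k\beta(b)U_k^*)_k]
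\]
into $\prod_k\cM_\omega/\sum_k\cM_\omega$ agree on $\cD$, and they extend to
$\AB$. It follows that
\[
\limsup_k\|P(\alpha(x),U_k\beta(y)U_k^*)\|\le\|P(x,y)\|
\]
for every $P$. Now (ii) and Lemma \ref{lem:criterion} finish the proof.
\end{proof}

\begin{corollary}[{\cite[Theorem A]{S2}}]
If $\cA$ is a unital MF algebra, then $\cA\ast_{\cD}\cA$ is MF for every
unital C*-subalgebra $\cD$ of $\cA$.
\end{corollary}

\begin{proof}
Take $q_1=q_2$ in Theorem \ref{thm:general}.
\end{proof}

\begin{remark}
As in \cite{S2}, the nonunital form of Theorem \ref{thm:general} follows by
adjoining units. View $\Mat{k_n}$ as a corner of $\Mat{k_n+1}$. Embeddings
that agree on $\cD$ then extend to compatible embeddings of the forced
unitizations $\cA^+$ and $\cB^+$, and the universal properties give
$\cA^+\ast_{\cD^+}\cB^+\cong(\AB)^+$.
\end{remark}

\begin{remark}
The proofs also describe the matrices that approximate $\AB$. Start with
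sequences of self-adjoint matrices representing $q_1(x)$ and $q_2(y)$, and
form the same finite block sums of their coordinates. Leave the matrices
for $\cA$ as they are, and conjugate all those for $\cB$ by one unitary.
\end{remark}

\end{document}
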